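\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H}
\newcommand{\La}{\Lambda^\alpha}
\newcommand{\dB}{\dot B^\sigma_{p,q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

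\title[Maximal regularity with critical drifts]{$L^q(L^p)$-maximal regularity of nonlocal parabolic equations with critical space dependent drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords:} maximal regularity, L\'evy process, supercritical drift, BMO, square Dini condition}

\begin{abstract}
By means of a maximal inequality along mollified flows, we prove $L^q(L^p)$-maximal regularity for nonlocal parabolic equations of order $\alpha$ with singular, non-symmetric, time measurable L\'evy operators and with a drift depending on the space variable. For $\alpha<1$, the drift is the sum of an arbitrary field in $L^1_t(\mathrm{Lip})$ and a field $b$ which is small in the scale invariant seminorm $\|b\|_{\dot C^{1-\alpha}}+\|(-\Delta)^{-\alpha/2}\dv b\|_{BMO}$. For $\alpha=1$ the seminorm is that of $BMO$. As a consequence, we obtain unique solvability for drifts of any size in the critical spaces $L^r_t(C^{1-\alpha+\alpha/r})$, $1\le r<\infty$. We also determine the exact threshold for $\alpha<1$: maximal regularity holds for all drifts with modulus of continuity $r^{1-\alpha}\omega(r)$ if and only if $\int_0^1\omega(r)^2\dif r/r<\infty$. The smallness assumption cannot be removed for any $p,q$.
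\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(0,2)$, $\La:=(-\Delta)^{\alpha/2}$ and $I:=(0,T)$ with $T<\infty$. We study the Cauchy problem
\begin{equation}\label{eq}
\p_tu+A_tu+b\cdot\nabla u=f\ \text{ in }I\times\R^d,\qquad u(0)=\varphi,
\end{equation}
where $b=b(t,x)$ is a vector field and each $-A_t$ generates a (possibly killed) L\'evy process. The model case is $A_t=\La$. By maximal regularity we mean that, for $\varphi=0$,
\begin{equation}\label{MR}
\int_I\|\La u(t)\|_p^q\,\dif t\le C\int_I\|f(t)\|_p^q\,\dif t,\qquad p,q\in(1,\infty).
\end{equation}
In the model case, passing to $u(r^\alpha t,rx)$ replaces $b$ by $r^{\alpha-1}b(r^\alpha t,rx)$. This leads to three regimes.
\begin{enumerate}[$\bullet$]
\item If $\alpha>1$, a bounded drift is a lower order perturbation.
\item If $\alpha=1$, the drift has the order of the diffusion, and its $BMO$ seminorm is scale invariant.
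\item If $\alpha<1$, the drift has higher order than the diffusion, and $b\cdot\nabla u$ is not controlled by $\La u$. The $(1-\alpha)$-H\"older seminorm of $b$ is scale invariant.
\end{enumerate}

For kernels comparable with $|y|^{-d-\alpha}$, $L^p$-estimates are due to Dong and Kim \cite{DK} and Mikulevi\v{c}ius and Pragarauskas \cite{MP}. Zhang \cite[Theorem 4.2]{Zh} proved \eqref{MR} for all $\alpha,p,q$ when the L\'evy measure is independent of time and dominates a nondegenerate stable one, and when $b=\vartheta(t)$ does not depend on $x$. For $\alpha=1$ and $p=q$ he also treated bounded, uniformly continuous drifts \cite[Section 5]{Zh}; see also \cite{CMP1}. Anisotropic operators were considered in \cite{CKP}. Recently Dong and Ryu \cite{DR} obtained \eqref{MR}, with $p=q$ and $b=0$, for very singular time measurable L\'evy measures with an upper bound on the tails and a lower bound on the symbol.

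For $\alpha<1$ and drifts depending on $x$, the theory has been developed in H\"older and Besov spaces. Silvestre \cite{Si1} proved a H\"older estimate for $b\in C^{1-\alpha}$. Schauder estimates \cite{Si2,CMP2,LZ} and Besov estimates \cite{CZZ,SX} are known for drifts of regularity above $1-\alpha$. Hmidi and Keraani \cite{HK} gave Besov estimates for divergence free drifts in $L^1_t(\mathrm{Lip})$. To our knowledge, \eqref{MR} has not been established for drifts of critical regularity, and the threshold for its validity has not been identified.

The purpose of this paper is to extend Zhang's theorem to drifts depending on $x$, up to this threshold. Define
\begin{equation}\label{semi}
[b]_\alpha:=\begin{cases}
\displaystyle\sup_{x\ne y}\frac{|b(x)-b(y)|}{|x-y|^{1-\alpha}}+\|\Lambda^{-\alpha}\dv b\|_{BMO},&\alpha\in(0,1),\\[2mm]
\|b\|_{BMO},&\alpha=1.
\end{cases}
\end{equation}
Here $\|\Lambda^{-\alpha}\dv b\|_{BMO}$ is $\|\beta\|_{BMO}$ if $\dv b=\La\beta$ with $\beta\in BMO$, and is infinite if there is no such $\beta$. We assume that the real part of the symbol of $A_t$ is at least $|\xi|^\alpha$, and impose no upper bound. For $\alpha\le1$ and all $p,q\in(1,\infty)$ we prove the following.
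\begin{enumerate}[$\bullet$]
\item Estimate \eqref{MR} holds, and \eqref{eq} is uniquely solvable, if $b$ is the sum of a field in $L^1(I;\mathrm{Lip})$ and a field with small $\sup_t[\,\cdot\,]_\alpha$ (Theorems \ref{main} and \ref{solv}). Theorem \ref{main} also covers $\alpha>1$ and contains \cite[Theorem 4.2]{Zh}.
\item No smallness is needed for $b\in L^r(I;C^{1-\alpha+\alpha/r})$ with $1\le r<\infty$, nor for $VMO$ drifts when $\alpha=1$ (Corollary \ref{cor}). The former classes appear in the regularity criterion of Dong and Pavlovi\'c \cite{DP} for the quasi-geostrophic equation.
\item If $\alpha<1$, then \eqref{MR} holds for all bounded drifts with modulus of continuity $r^{1-\alpha}\omega(r)$ \emph{if and only if} $\int_0^1\omega(r)^2\dif r/r<\infty$ (Theorem \ref{dini}). In particular the condition on $\dv b$ in \eqref{semi} cannot be dropped, however small the H\"older seminorm is.
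\item Estimate \eqref{MR} fails for a bounded time independent drift with $[b]_\alpha<\infty$ (Theorem \ref{large}).
\end{enumerate}
The square Dini threshold is reminiscent of the one for absolute continuity of elliptic measure \cite{CFK,FJK}. It characterizes classes of drifts; we do not claim a condition which is necessary for each individual drift. The counterexample in Theorem \ref{dini} depends on time, and we leave open the threshold for time independent drifts.

The strategy is to freeze the drift separately at each frequency $2^j$, along a trajectory of the drift mollified at scale $2^{-j}$. The dyadic blocks of $u$ are then dominated by averages over tubes around these trajectories, and a vector valued maximal inequality allows us to sum them in $L^p$. Following the averaged flow is an idea of Caffarelli and Vasseur \cite{CV}, and maximal functions over such tubes were studied, for incompressible flows, by Yang \cite{Ya}. The errors are estimated by Bony's decomposition (see \cite{BCD}), where $\dv b$ enters through the interaction of two high frequencies. To pass from $\La$ to a general $A_t$, we combine the averaging argument of \cite[Step 1 of Theorem 4.2]{Zh} (see also \cite{KP}) with complex interpolation for the family $A_t+s\La$.

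Section 2 contains the preliminaries and the commutator estimates. The maximal inequality is proved in Section 3 and the main theorem in Section 4. Section 5 deals with solvability for rough drifts, and Section 6 with sharpness.

\medskip
\noindent{\bf Notations:}
\begin{enumerate}[$\bullet$]
\item $p'=p/(p-1)$; $\|f\|_{q,p}$ is the norm of $L^q_t(L^p_x)$; $\|g_j\|_{L^p(\ell^2)}:=\|(\sum_j|g_j|^2)^{1/2}\|_p$.
\item $\W^{k,p}$ and $\HH^{s,p}$ are the Sobolev and Bessel potential spaces, and $\W^{\infty,p}:=\cap_k\W^{k,p}$.
\item $S_j:=\chi(2^{-j}D)$, where $\chi$ is smooth and radial, $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Further, $\Delta_j:=S_j-S_{j-1}$ and $v_j:=\Delta_jv$ for $j\in\mathbb Z$. The spectrum of a function is the support of its Fourier transform.
\item $\|v\|_{\dB}:=\|(2^{j\sigma}\|v_j\|_p)_j\|_{\ell^q}$.
\item $(\rho_\delta)_{\delta>0}$ is a family of nonnegative compactly supported mollifiers.
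\end{enumerate}

\noindent{\bf Convention:} Unless stated otherwise, $p,q\in(1,\infty)$, and $C,c>0$ depend only on $d,\alpha,p,q$.

\section{Preliminaries}

We call $(A_t)_{t\in I}$ a \emph{L\'evy family} if $A_t=\lambda_t+\psi_t(D)$, where $\lambda_t\ge0$ and
$$
\psi_t(\xi)=-\ii a_t\cdot\xi+\xi\cdot \Sigma_t\xi+\int_{\R^d}(1-e^{\ii\xi\cdot y}+\ii\xi\cdot y1_{|y|\le1})\nu_t(\dif y).
$$
Here $\Sigma_t$ is a nonnegative definite matrix, $\nu_t$ is a L\'evy measure, all data are measurable in $t$, and $\lambda_t+|a_t|+|\Sigma_t|+\int(1\wedge|y|^2)\nu_t(\dif y)$ is integrable on $I$. There is then a c\`adl\`ag process $Z$ with independent increments and $Z_0=0$ such that $\E e^{\ii\xi\cdot(Z_t-Z_r)}=\exp(-\int_r^t\psi_s(\xi)\dif s)$; see \cite[Sections 9 and 11]{Sa}.

\begin{lemma}\label{smooth}
Let $(A_t)$ be a L\'evy family, $b\in L^1(I;C_b^\infty)$, $\varphi\in\W^{\infty,p}$ and $f\in L^1(I;\W^{\infty,p})$.
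\begin{enumerate}[(i)]
\item Problem \eqref{eq} has a unique solution $u\in C(\bar I;\W^{\infty,p})$, and for $k\ge0$,
$$
\|u(t)\|_{\W^{k,p}}\le C_k\exp\Big(C_k\int_0^t\|\nabla b\|_{C^k_b}\dif r\Big)\Big(\|\varphi\|_{\W^{k,p}}+\int_0^t\|f\|_{\W^{k,p}}\dif r\Big).
$$
\item Let $A_t=A_t^0+\psi_t(D)$ with another L\'evy family $(A^0_t)$, and let $Z$ be associated with $\psi$. For a c\`adl\`ag path $z$, let $v^z$ be the solution corresponding to $A_t^0$, $b(t,x-z_t)$, $f(t,x-z_t)$ and $\varphi$. Then $u(t,x)=\E v^Z(t,x+Z_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $-A_t$ generates a contraction semigroup in $L^p$, we have $\re\int|v|^{p-2}\bar vA_tv\ge0$. Applying this to the equation and to its derivatives gives the bound in (i), hence uniqueness.

Suppose that existence is known for $A^0$. Put $\tau_zv:=v(\cdot+z)$, $V(t):=\tau_{Z_t}v^Z(t)$ and $g:=f-A^0V-b\cdot\nabla V$. The equation for $v^Z$ reads
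$$
V(t)=\tau_{Z_t}\varphi+\int_0^t\tau_{Z_t-Z_r}g(r)\dif r.
$$
As $g(r)$ is independent of $Z_t-Z_r$, taking expectations gives Duhamel's formula for $\p_t\E V+\psi_t(D)\E V=\E g$. Thus $\E V$ solves \eqref{eq}. For $A_t^0=\lambda_t$, existence follows from the method of characteristics. This proves existence in general, and then (ii).
\end{proof}

We use three classical facts (see \cite{St}). Let $\Theta$ be a Schwartz function with $\int\Theta=0$, and put $\Theta_j:=2^{jd}\Theta(2^j\cdot)$. First, the Littlewood--Paley inequalities state that
\begin{equation}\label{LP}
\|\Theta_j*g\|_{L^p(\ell^2)}\le C\|g\|_p,\qquad \Big\|\sum_jg_j\Big\|_p\le C\|g_j\|_{L^p(\ell^2)},
\end{equation}
the latter for any functions $g_j$ with spectra in $\{|\xi|\simeq2^j\}$. In particular, $\|\La v\|_p$ is equivalent to $\|2^{j\alpha}v_j\|_{L^p(\ell^2)}$ and to $\|2^{j(\alpha-1)}\nabla v_j\|_{L^p(\ell^2)}$. Second, for fixed $n\in\mathbb Z$,
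\begin{equation}\label{carl}
\|(\Theta_j*\beta)\,S_{j+n}g\|_{L^p(\ell^2)}\le C\|\beta\|_{BMO}\|g\|_p.
\end{equation}
For $p=2$ this is Carleson's embedding theorem, and for other $p$ it follows because the operator has an $\ell^2$-valued Calder\'on--Zygmund kernel. Third, $\dot B^0_{\infty,2}\subset BMO$. Hence, for $\alpha\le1$ and bounded $b$,
\begin{equation}\label{besov}
[b]_\alpha\le C\Big(\sum_j2^{2j(1-\alpha)}\|\Delta_jb\|_\infty^2\Big)^{1/2}.
\end{equation}
Directly from \eqref{semi} we also have $[b*h]_\alpha\le\|h\|_1[b]_\alpha$ and
\begin{equation}\label{blocks}
\|\Delta_jb\|_\infty\le C2^{j(\alpha-1)}[b]_\alpha,\qquad\|\nabla S_jb\|_\infty\le C2^{j\alpha}[b]_\alpha.
\end{equation}

For $b\in C_b^\infty$ and $v\in\W^{\infty,p}$, Bony's decomposition is
\begin{equation}\label{bony}
b\cdot\nabla v=\sum_kS_{k-5}b\cdot\nabla v_k+\Pi(b,v),\qquad\Pi(b,v):=\sum_k\Delta_kb\cdot\nabla S_{k+4}v.
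\end{equation}
The $k$-th term of the first sum has spectrum in $\{7\cdot2^{k-4}\le|\xi|\le33\cdot2^{k-4}\}$. The $k$-th term of $\Pi$ has spectrum in $\{|\xi|\le2^{k+6}\}$.

\begin{lemma}\label{pi}
(a) If $\alpha\le1$, then $\|\Pi(b,v)\|_p\le C[b]_\alpha\|\La v\|_p$.

(b) If $\sigma\in(0,1)$, then $\|\Pi(b,v)\|_{\dB}\le C_\sigma\|\nabla b\|_\infty\|v\|_{\dB}$.
\end{lemma}
\begin{proof}
(a) Put $\tilde v_k:=(S_{k+4}-S_{k-5})v$ and write $\Pi=\Pi_1+\Pi_2$, where
$$
\Pi_1:=\sum_k\Delta_kb\cdot\nabla S_{k-5}v,\qquad\Pi_2:=\sum_k\Delta_kb\cdot\nabla\tilde v_k.
$$
By \eqref{LP}, $\|\Pi_1\|_p\le C\|\Delta_kb\cdot\nabla S_{k-5}v\|_{L^p(\ell^2)}$. If $\alpha=1$, we apply \eqref{carl} with $\beta=b$ and $g=\nabla v$. If $\alpha<1$, then \eqref{blocks} gives
$$
|\Delta_kb\cdot\nabla S_{k-5}v|\le C[b]_\alpha\sum_{l\le k}2^{(l-k)(1-\alpha)}\,2^{l(\alpha-1)}|\nabla v_l|,
$$
and we apply Young's inequality in $\ell^2$. In both cases $\|\Pi_1\|_p\le C[b]_\alpha\|\La v\|_p$.

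For a Schwartz function $g$, integration by parts gives
$$
\int\Pi_2\,g=-\sum_k\int2^{k\alpha}\tilde v_k\Big((2^{-k\alpha}\Delta_k\dv b)S_{k+6}g+2^{-k\alpha}\Delta_kb\cdot\nabla S_{k+6}g\Big).
$$
By \eqref{LP}, $\|2^{k\alpha}\tilde v_k\|_{L^p(\ell^2)}\le C\|\La v\|_p$. The function $2^{-k\alpha}\Delta_k\dv b$ has the form $\Theta_k*\beta$, where $\beta=\Lambda^{-\alpha}\dv b$ if $\alpha<1$ and $\beta=b$ if $\alpha=1$. So \eqref{carl} bounds the first term in the bracket by $C[b]_\alpha\|g\|_{p'}$ in $L^{p'}(\ell^2)$. The second term is at most $C[b]_\alpha|2^{-k}\nabla S_{k+6}g|$, and \eqref{LP} gives the same bound. We conclude by the Cauchy--Schwarz and H\"older inequalities.

(b) Since $\|\Delta_kb\|_\infty\le C2^{-k}\|\nabla b\|_\infty$,
$$
2^{j\sigma}\|\Delta_j\Pi\|_p\le C\|\nabla b\|_\infty\sum_{k\ge j-6}2^{(j-k)\sigma}\sum_{l\le k+4}2^{(l-k)(1-\sigma)}\,2^{l\sigma}\|v_l\|_p.
$$
Now apply Young's inequality twice.
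\end{proof}

Define
\begin{gather*}
R_j(b,v):=\Delta_j(b\cdot\nabla v)-S_jb\cdot\nabla v_j,\qquad r_n(b,v):=S_nb\cdot\nabla S_nv-S_n(b\cdot\nabla v),\\
\cR_j(b,v):=|R_j(b,v)|+2^{-j}\|\nabla S_jb\|_\infty|\nabla v_j|.
\end{gather*}
All three vanish if $b$ is constant. Part (b) of the next lemma is essentially classical (cf. \cite[Lemma 2.100]{BCD}).

\begin{lemma}\label{comm}
(a) If $\alpha\le1$, then
$$
\|\cR_j(b,v)\|_{L^p(\ell^2)}+\sup_n\|r_n(b,v)\|_p\le C[b]_\alpha\|\La v\|_p.
$$
(b) If $\sigma\in(0,1)$, then
$$
\big\|(2^{j\sigma}\|\cR_j(b,v)\|_p)_j\big\|_{\ell^q}+\sup_n\|r_n(b,v)\|_{\dB}\le C_\sigma\|\nabla b\|_\infty\|v\|_{\dB}.
$$
\end{lemma}
\begin{proof}
Let $h_j$ be the kernel of $\Delta_j$. By \eqref{bony},
$$
R_j(x)=\Delta_j\Pi(b,v)(x)+\sum_{|k-j|\le2}\int h_j(x-y)\big(S_{k-5}b(y)-S_jb(x)\big)\cdot\nabla v_k(y)\dif y.
$$
Since $S_{k-5}=S_{k-5}S_j$ here, $|S_{k-5}b(y)-S_jb(x)|\le C\|\nabla S_jb\|_\infty(2^{-j}+|x-y|)$. Therefore
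$$
\cR_j\le|\Delta_j\Pi(b,v)|+C\|\nabla S_jb\|_\infty\sum_{|k-j|\le2}\mathrm M(2^{-k}\nabla v_k),
$$
where $\mathrm M$ is the Hardy--Littlewood operator. Both bounds for $\cR_j$ follow from Lemma \ref{pi}, \eqref{LP}, \eqref{blocks} and the Fefferman--Stein vector valued maximal inequality. Similarly,
$$
r_n=\Pi(S_nb,S_nv)-S_n\Pi(b,v)+\sum_{k=n-1}^{n+2}\Big(S_{k-5}b\cdot\nabla S_nv_k-S_n(S_{k-5}b\cdot\nabla v_k)\Big).
$$
Each term of the last sum has spectrum in $\{|\xi|\simeq2^k\}$ and $L^p$-norm at most $C\|\nabla S_{k-5}b\|_\infty\|v_k\|_p$. This gives both bounds for $r_n$.
\end{proof}

From now on $\sigma:=\alpha(1-1/q)$.

\begin{lemma}\label{trace}
For $a_j\ge0$, $G\ge0$ and fixed $c>0$,
\begin{align}
\Big\|\sum_j2^{j\alpha}e^{-c2^{j\alpha}\tau}a_j\Big\|_{L^q((0,\infty),\dif\tau)}&\le C\|(2^{j\sigma}a_j)_j\|_{\ell^q},\label{tr1}\\
\Big\|\Big(2^{j\sigma}\int_0^\infty e^{-c2^{j\alpha}\tau}G(\tau)\dif\tau\Big)_j\Big\|_{\ell^q}&\le C\|G\|_{L^q(0,\infty)}.\label{tr2}
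\end{align}
\end{lemma}
\begin{proof}
Let $x_j:=c2^{j\alpha}\tau$. Since $\sum_jx_j^{q'/(2q)}e^{-x_j}\le C$, H\"older's inequality bounds the $q$-th power of the sum in \eqref{tr1} by $C\sum_jx_j^{-1/2}e^{-x_j}2^{j\alpha q}a_j^q$. Integration in $\tau$ gives \eqref{tr1}. Inequality \eqref{tr2} is the dual of \eqref{tr1} with $q'$ in place of $q$.
\end{proof}

We shall also use the semigroup description of Besov norms (cf. \cite[1.14.5]{Tr}):
\begin{equation}\label{thermic}
\|v\|_{\dB}\simeq\|\La e^{-\tau\La}v\|_{L^q((0,\infty);L^p)},\qquad v\in\W^{\infty,p}.
\end{equation}

\section{A maximal inequality along the flow}

In this section $b\in L^1(\R;C_b^\infty)$ satisfies, for all $j\in\mathbb Z$,
\begin{equation}\label{flow}
\|\nabla S_jb(t)\|_\infty\le\eps2^{j\alpha}+m(t),\qquad\int_\R m(t)\dif t\le\eps,
\end{equation}
where $\eps>0$ is small, depending only on $d$ and $\alpha$. For $z=(t,x)$, let $\gamma^j_z$ solve $\dot\gamma(s)=S_jb(s,\gamma(s))$ with $\gamma(t)=x$. Define the open tubes
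$$
Q_j^n(z):=\{(s,y):|s-t|<n2^{-j\alpha},\ |y-\gamma_z^j(s)|<n2^{-j}\},\qquad Q_j(z):=Q^1_j(z).
$$
Their volumes do not depend on $z$. Put $a:=\alpha\wedge1$, and let $l(n)$ be the least positive integer $l$ with $2nl\le2^{la}$. Then $2^{l(n)}\le Cn^{2/a}$.

\begin{lemma}\label{tubes}
(i) If $i\le j$ and $Q_j(z')\cap Q_i(z)\ne\emptyset$, then $Q_j(z')\subset Q_i^6(z)$.

(ii) $Q_j^n(z)\subset Q_{j-l(n)}(z)$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Let $i\le j$, and let $\gamma^i,\gamma^j$ be trajectories of $S_ib$ and $S_jb$. By Bernstein's inequality, $\|\Delta_kb(t)\|_\infty\le C2^{-k}(\eps2^{k\alpha}+m(t))$. Suppose that
\begin{equation}\label{short}
|s-s'|\le2\cdot2^{-i\alpha},\qquad|s-s'|\sum_{k=i+1}^j2^{k\alpha+i-k}\le2.
\end{equation}
Between $s$ and $s'$, the integral of $\|\nabla S_ib\|_\infty$ is then at most $3\eps$, and that of $\|S_jb-S_ib\|_\infty$ is at most $C\eps2^{-i}$. For small $\eps$, Gronwall's inequality gives
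\begin{equation}\label{gron}
|\gamma^i(s)-\gamma^j(s)|\le2|\gamma^i(s')-\gamma^j(s')|+2^{-i-1}.
\end{equation}

(i) Let $(s',y')$ lie in the intersection and let $(s,y)\in Q_j(z')$. Then $|s-s'|<2\cdot2^{-j\alpha}$, so \eqref{short} holds, and $|s-t|<3\cdot2^{-i\alpha}$. Since $|\gamma_z^i(s')-\gamma^j_{z'}(s')|<2\cdot2^{-i}$, \eqref{gron} yields $|y-\gamma^i_z(s)|<6\cdot2^{-i}$.

(ii) Let $l=l(n)$, $i=j-l$, $(s,y)\in Q_j^n(z)$ and $s'=t$. Then $|s-t|<2^{-i\alpha}$, and the second quantity in \eqref{short} is at most $nl2^{-la}\le1$. By \eqref{gron}, $|y-\gamma_z^i(s)|<n2^{-j}+2^{-i-1}\le2^{-i}$.
\end{proof}

Fix $N:=2(d+2)/a+2$. For $s\le t$ and $g\ge0$, set
$$
\cK_j(t,s)g(x):=e^{-2^{j\alpha}(t-s)/32}\int_{\R^d}\frac{2^{jd}g(y)\,\dif y}{(1+2^j|y-\gamma^j_{t,x}(s)|)^N}.
$$
By \eqref{flow}, the Jacobian of $x\mapsto\gamma^j_{t,x}(s)$ is at least $\exp(-d\eps(1+2^{j\alpha}(t-s)))$. Hence, for small $\eps$,
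\begin{equation}\label{Kp}
\|\cK_j(t,s)g\|_p\le Ce^{-2^{j\alpha}(t-s)/64}\|g\|_p.
\end{equation}

\begin{proposition}\label{maxi}
For nonnegative measurable functions $g_j$ on $\R^{1+d}$,
$$
\Big\|2^{j\alpha}\int_{-\infty}^t\cK_j(t,s)g_j(s)\dif s\Big\|_{L^q_t(L^p(\ell^2))}\le C\|g_j\|_{L^q_t(L^p(\ell^2))}.
$$
\end{proposition}
\begin{proof}
Let $E_ig(z):=\fint_{Q_i(z)}g$ and $\cM g:=\sup_iE_i|g|$. We first show that
\begin{equation}\label{M}
\|\cM g\|_{q,p}\le C\|g\|_{q,p}.
\end{equation}
Let $w=w(t)$ be a Muckenhoupt weight in $A_p(\R)$, so that $w\in A_r(\R)$ for some $r\in(1,p)$. All time slices of a tube have the same volume. Therefore
$$
(E_i|g|(z))^r\le\frac{[w]_{A_r}}{w(Q_i(z))}\int_{Q_i(z)}|g|^rw,\qquad w(Q^6_i(z))\le C_w\,w(Q_i(z)).
$$
By Lemma \ref{tubes}(i) and Vitali's covering argument, $\cM$ is of weak type $(r,r)$ with respect to $w$. By interpolation it is bounded on $L^p(w\,\dif t\dif x)$, with a bound depending on $w$ only through $[w]_{A_p}$. Rubio de Francia's extrapolation theorem \cite{CUMP}, applied to the functions $t\mapsto\|\cM g(t)\|_p$ and $t\mapsto\|g(t)\|_p$, gives \eqref{M}.

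If $z'\in Q_i(z)$, then $z\in Q_i^6(z')\subset Q_{i-l(6)}(z')$ by Lemma \ref{tubes}. Hence the adjoint of $E_i$ satisfies $E_i^*g\le C\cM g$. By duality and \eqref{M} for $(q',p')$,
$$
\Big\|\sum_iE_ih_i\Big\|_{q,p}\le C\Big\|\sum_ih_i\Big\|_{q,p},\qquad h_i\ge0.
$$
With $G:=(\sum_ig_i^2)^{1/2}$, the Cauchy--Schwarz inequality gives $(E_ig_i)^2\le E_i(g_i^2/G)\,\cM G$. Combining these bounds,
\begin{equation}\label{El2}
\|E_ig_i\|_{L^q_t(L^p(\ell^2))}\le\Big\|\sum_iE_i(g_i^2/G)\Big\|_{q,p}^{1/2}\|\cM G\|_{q,p}^{1/2}\le C\|G\|_{q,p}.
\end{equation}
Finally, the kernel of $2^{j\alpha}\cK_j(t,s)1_{s<t}$ is at most $C2^{j(d+\alpha)}\sum_{n\ge1}n^{-N}1_{Q_j^n(t,x)}$. By Lemma \ref{tubes}(ii) and the choice of $N$,
$$
2^{j\alpha}\int_{-\infty}^t\cK_j(t,s)g_j(s)\dif s\le C\sum_{n\ge1}n^{-2}E_{j-l(n)}g_j.
$$
It remains to apply \eqref{El2} for each $n$.
\end{proof}

\section{$L^q(L^p)$-maximal regularity for nonlocal parabolic equation with drift}

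We make the following assumptions.
\begin{enumerate}
\item[{\bf(H$_A$)}] $A_t=\lambda_t+\psi_t(D)$ is a L\'evy family with $\lambda_t+\re\psi_t(\xi)\ge|\xi|^\alpha$ for all $t$ and $\xi$.
\item[{\bf(H$_b^\eps$)}] $b=b^\flat+b^\sharp$ with $M:=\int_I\|\nabla b^\flat(t)\|_\infty\dif t<\infty$. If $\alpha\le1$, then $\sup_{t}[b^\sharp(t)]_\alpha\le\eps$. If $\alpha>1$, then $b^\sharp=0$, and either $\sigma<1$ or $M=0$.
\end{enumerate}
Note that $\sigma<1$ is automatic for $\alpha\le1$. The main theorem is stated for smooth drifts, with constants which do not depend on their smoothness. Rough drifts are treated in the next section.

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$ and $p,q\in(1,\infty)$. There are $\eps,C>0$, depending only on $d,\alpha,p,q$, with the following property. Assume {\bf(H$_A$)} and {\bf(H$_b^\eps$)} with $b^\flat,b^\sharp\in L^1(I;C^\infty_b)$. Let $\varphi\in\W^{\infty,p}$ and $f,g\in L^1(I;\W^{\infty,p})$. Then the solution of \eqref{eq} with right hand side $f+g$ satisfies
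\begin{equation}\label{est}
\|\La u\|_{q,p}+\sup_{t\in I}\|u(t)\|_{\dB}\le Ce^{CM}\Big(\|\varphi\|_{\dB}+\|f\|_{q,p}+\int_I\|g(t)\|_{\dB}\dif t\Big).
\end{equation}
\end{theorem}
\begin{proof}
We divide the proof into five steps. Until the last one, $g=0$. Put $m(t):=\|\nabla b^\flat(t)\|_\infty$.

{\bf (Step 1).} We prove \eqref{est} for $A_t=\La+\lambda_t$. Assume first that $M\le\eps$. Extend $b$ by zero outside $I$. By \eqref{blocks}, condition \eqref{flow} holds with $C\eps$ and $Cm$ in place of $\eps$ and $m$. The dyadic blocks of $u$ satisfy
$$
\p_tu_j+\La u_j+\lambda_tu_j+S_jb\cdot\nabla u_j=f_j-R_j(b,u).
$$
Let $\tilde\chi$ be smooth, supported in $\{\frac14\le|\xi|\le4\}$ and equal to $1$ on $\{\frac12\le|\xi|\le2\}$. Let $K_j(\tau,\cdot)$ be the kernel of the multiplier $\tilde\chi(2^{-j}\xi)e^{-\tau|\xi|^\alpha}$. Integration by parts in $\xi$ gives
$$
|K_j(\tau,y)|\le Ce^{-2^{j\alpha}\tau/32}2^{jd}(1+2^j|y|)^{-N-1}.
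$$
Fix $(t,x)$, write $\gamma=\gamma^j_{t,x}$, and set
$$
\Phi(s):=e^{-\int_s^t\lambda_r\dif r}\int K_j(t-s,\gamma(s)-y)u_j(s,y)\dif y.
$$
Then $\Phi(t)=u_j(t,x)$. The derivative $\Phi'(s)$ is given by the same expression with $u_j$ replaced by
$$
f_j-R_j(b,u)+\big(S_jb(s,\gamma(s))-S_jb(s,y)\big)\cdot\nabla u_j.
$$
The last term is at most $\|\nabla S_jb(s)\|_\infty|y-\gamma(s)||\nabla u_j|$ in modulus. Hence
\begin{equation}\label{point}
|u_j(t)|\le C\cK_j(t,0)|\varphi_j|+C\int_0^t\cK_j(t,s)\big(F_j(s)+H_j(s)\big)\dif s,
\end{equation}
where $F_j:=|f_j|+\cR_j(b^\sharp,u)$ and $H_j:=\cR_j(b^\flat,u)$.

Let $X$ be the left hand side of \eqref{est}, which is finite by Lemma \ref{smooth}. By \eqref{LP} and Lemma \ref{comm},
$$
Y:=\|F_j\|_{L^q_t(L^p(\ell^2))}+\int_I\big\|(2^{j\sigma}\|H_j(s)\|_p)_j\big\|_{\ell^q}\dif s\le C\|f\|_{q,p}+C\eps X.
$$
Now insert \eqref{point} into $\|2^{j\alpha}u_j\|_{L^q_t(L^p(\ell^2))}$. The contribution of $F_j$ is bounded by Proposition \ref{maxi}. For $\varphi_j$ and $H_j$, we bound the $\ell^2$-norm by the $\ell^1$-norm and use \eqref{Kp}, \eqref{tr1} and Minkowski's inequality in $s$. We obtain $\|\La u\|_{q,p}\le C\|\varphi\|_{\dB}+CY$.

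Again by \eqref{point} and \eqref{Kp},
$$
\|u_j(t)\|_p\le C\|\varphi_j\|_p+C\int_0^te^{-c2^{j\alpha}(t-s)}\|F_k(s)\|_{L^p(\ell^2)}\dif s+C\int_0^t\|H_j(s)\|_p\dif s.
$$
So \eqref{tr2} gives the same bound for $\|u(t)\|_{\dB}$. Altogether,
$$
X\le C\|\varphi\|_{\dB}+C\|f\|_{q,p}+C\eps X.
$$
We fix $\eps=\eps_1(d,\alpha,p,q)$ so small that the last term can be absorbed. For general $M$, we split $I$ into at most $1+M/\eps_1$ intervals on each of which $\int m\le\eps_1$, and iterate. This produces the factor $Ce^{CM}$.

{\bf (Step 2).} Let now $A_t$ be general and $\varphi=0$. Let $f$ be a finite sum of terms $1_E(t)h(x)$ with $h\in C_0^\infty$. For complex $s$ with $|s|<\frac12$, let $u^s$ solve \eqref{eq} with $A_t+s\La$ in place of $A_t$. The symbol of this operator has real part at least $\frac12|\xi|^\alpha$. So the usual energy method gives a unique solution $u^s\in C(\bar I;\W^{\infty,2})$, which depends holomorphically on $s$. Put $\mathscr T_sf:=\La u^s$. We claim that, for small $\eps$,
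\begin{equation}\label{L2}
\|\mathscr T_sf\|_{2,2}\le Ce^{CM}\|f\|_{2,2},\qquad|s|<\tfrac12.
\end{equation}
Write $u=u^s$. Testing the equation for $u_j$ with $\bar u_j$, we find
$$
\tfrac12\tfrac{\dif}{\dif t}\|u_j\|_2^2+c2^{j\alpha}\|u_j\|_2^2\le C\big(\|f_j\|_2+\|\cR_j(b^\sharp,u)\|_2+\|\cR_j(b^\flat,u)\|_2\big)\|u_j\|_2.
$$
Multiply by $2^{j\alpha}$, sum over $j$, and use Lemma \ref{comm} with $p=q=2$ and smoothness index $\alpha/2$. For $e(t):=\sum_j2^{j\alpha}\|u_j(t)\|_2^2$ we get
$$
e'+c\|\La u\|_2^2\le C\|f\|_2\|\La u\|_2+C\eps\|\La u\|_2^2+Cme.
$$
Gronwall's inequality yields \eqref{L2}.

{\bf (Step 3).} Choose $\theta\in(0,1)$ so close to $1$ that the equations
$$
\frac1p=\frac{1-\theta}2+\frac\theta{p_0},\qquad\frac1q=\frac{1-\theta}2+\frac\theta{q_0}
$$
define $p_0,q_0\in(1,\infty)$, and that $\alpha(1-1/q_0)<1$ if $\sigma<1$. Put $\delta:=(e^{(1-\theta)^2}-1)/12$, and require $\eps\le\delta\,\eps_1(d,\alpha,p_0,q_0)$.

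Let $s\in[\delta,\frac12)$. By Lemma \ref{smooth}(ii) with $A_t^0=s\La+\lambda_t$, we have $u^s(t,x)=\E v^Z(t,x+Z_t)$. For every path $z$, the drift $b(t,x-z_t)$ satisfies {\bf(H$_b^\eps$)} with the same $M$. The time change $t\mapsto st$ preserves $M$ and divides $b^\sharp$ by $s$, so Step 1 applies to $v^z$. By Minkowski's inequality and translation invariance of the norms,
\begin{equation}\label{Lp0}
\|\mathscr T_sf\|_{q_0,p_0}\le Ce^{CM}\|f\|_{q_0,p_0},\qquad s\in[\delta,\tfrac12).
\end{equation}

{\bf (Step 4).} On the strip $0\le\re z\le1$, consider
$$
s(z):=\tfrac1{12}\big(e^{(1-\theta)^2}-e^{(1-z)^2}\big).
$$
Then $|s(z)|\le e/6<\frac12$, $s(\theta)=0$, and $s(z)\in[\delta,\frac12)$ when $\re z=1$. Thus $\mathscr T_{s(z)}$ extends to a bounded holomorphic family of operators on $L^2(I\times\R^d)$ which satisfies \eqref{Lp0} on the line $\re z=1$. By Stein's interpolation theorem for mixed norms \cite{St56,BP},
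\begin{equation}\label{zero}
\|\La u\|_{q,p}=\|\mathscr T_0f\|_{q,p}\le Ce^{CM}\|f\|_{q,p}.
\end{equation}
By Lemma \ref{smooth}(i) and approximation, \eqref{zero} holds for all $f$ as in the theorem.

{\bf (Step 5).} For general $\varphi$, fix $t\in I$ and $\ell>0$. On $(-\ell,0)$ and $(t,t+\ell)$ take the operator $\La$ and the drift $0$. Extend $u|_{[0,t]}$ by
$$
u(r):=(1+r/\ell)e^{r\La}\varphi\quad(-\ell\le r<0),\qquad u(r):=e^{-(r-t)\La}u(t)\quad(t<r\le t+\ell).
$$
The extension vanishes at time $-\ell$. Its right hand side is zero on $(t,t+\ell)$. On $(-\ell,0)$, its right hand side has $L^q(L^p)$-norm at most $C\|\varphi\|_{\dB}+\ell^{1/q-1}\|\varphi\|_p$, by \eqref{thermic}. We apply \eqref{zero} on $(-\ell,t+\ell)$, let $\ell\to\infty$ and use \eqref{thermic} again. This gives \eqref{est} for $g=0$.

Finally, the solution with right hand side $g$ and zero initial value is $\int_0^tu^{(r)}(t)\dif r$, where $u^{(r)}$ solves the homogeneous equation with $u^{(r)}(r)=g(r)$. Minkowski's inequality completes the proof.
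\end{proof}

\begin{remark}\rm
(i) By a time change, the lower bound in {\bf(H$_A$)} may be replaced by $\kappa|\xi|^\alpha$, with $\kappa\eps$ in place of $\eps$ and with constants depending on $\kappa$. No constant depends on $T$.

(ii) Let $\mu$ be a L\'evy measure with $\mu(\{|y|>r\})\le Kr^{-\alpha}$ for all $r>0$, and with $\int_{r\le|y|\le R}y\,\mu(\dif y)=0$ if $\alpha=1$. Let $\mathcal L^\mu$ be the associated operator of order $\alpha$, as in \cite{Zh,DR}. Then $\|\mathcal L^\mu v\|_p\le C_K\|\La v\|_p$ by \cite[Theorem 2.3(i)]{DR}. So \eqref{est} also bounds $\mathcal L^\mu u$. Taking $b=\vartheta(t)$, so that $M=0$ and $b^\sharp=0$, we recover \cite[Theorem 4.2]{Zh}.

(iii) For $\alpha>1$, a further drift $\tilde b$ with $\|\tilde b\cdot\nabla v\|_p\le\delta\|\La v\|_p$ and $\delta$ small can be absorbed directly in \eqref{est}. This is why we concentrate on $\alpha\le1$.
\end{remark}

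\section{Nonlocal parabolic equation with rough drifts}

In this section $\alpha\le1$. We assume {\bf(H$_A$)} and {\bf(H$_b^\eps$)} with Borel fields $b^\flat,b^\sharp$ such that
\begin{equation}\label{loc}
\int_I\sup_x\int_{|y-x|<1}\big(|b^\flat(t,y)|+|b^\sharp(t,y)|\big)\dif y\,\dif t<\infty.
\end{equation}
We first give a meaning to $b\cdot\nabla u$. For $\zeta\in C_0^\infty$, write
\begin{equation}\label{divb}
\dv(b\zeta)=(b\cdot\nabla\zeta+\zeta\dv b^\flat)+\zeta\dv b^\sharp.
\end{equation}
The bracket belongs to $L^1(I;L^{p'})$. We have $\dv b^\sharp=\La\beta$ with $\|\beta\|_{BMO}\le C\eps$; for $\alpha=1$, $\beta$ is a sum of Riesz transforms of the components of $b^\sharp$. For $v\in\HH^{\alpha,p}$, the function $\La(\zeta v)$ lies in $L^p$, has mean zero and is $O(|x|^{-d-\alpha})$ at infinity. Pairing it with $\beta$, we see that $\zeta\dv b^\sharp\in L^\infty(I;\HH^{-\alpha,p'})$.

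These bounds are uniform under translations of $\zeta$, so they extend to Schwartz functions $\zeta$. If $b$ is replaced by $b*\rho_\delta$, the two terms in \eqref{divb} converge as $\delta\to0$, in $L^1(I;L^{p'})$ and $L^{q'}(I;\HH^{-\alpha,p'})$ respectively.

\begin{definition}\rm
A function $u\in L^q(I;\HH^{\alpha,p})\cap L^\infty(I;L^p\cap\dB)$ is a solution of \eqref{eq} if, for all $\zeta\in C_0^\infty$ and almost all $t$,
$$
\langle u(t),\zeta\rangle+\int_0^t\langle u,A_s^*\zeta-\dv(b\zeta)\rangle\dif s=\langle\varphi,\zeta\rangle+\int_0^t\langle f,\zeta\rangle\dif s.
$$
\end{definition}

\begin{theorem}\label{solv}
There is $\eps=\eps(d,\alpha,p,q)>0$ such that, under the above assumptions, \eqref{eq} has a unique solution for every $\varphi\in L^p\cap\dB$ and $f\in L^q(I;L^p)$. It satisfies \eqref{est} with $g=0$ and with the essential supremum in $t$.
\end{theorem}
\begin{proof}
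\emph{Existence.} Mollify $b,f,\varphi$ in $x$, and let $u^\delta$ be the solution for the mollified data $b^\delta,f^\delta,\varphi^\delta$. By Theorem \ref{main}, \eqref{est} holds uniformly in $\delta$.

To bound $\|u^\delta(t)\|_p$, note that $S_0u^\delta$ solves \eqref{eq} with drift $S_0b^\delta$ and right hand side $S_0f^\delta+r_0(b^\delta,u^\delta)$. An integration by parts gives $\|r_0(b,v)\|_p\le C\|\nabla b\|_\infty\|v\|_p$. Using this for the Lipschitz part and Lemma \ref{comm}(a) for the other part, we get
$$
\|r_0(b^\delta,u^\delta)\|_p\le C\|\nabla b^\flat\|_\infty\|u^\delta\|_p+C\eps\|\La u^\delta\|_p.
$$
Moreover, $\|u^\delta\|_p\le\|S_0u^\delta\|_p+C\|u^\delta\|_{\dB}$ and $\|\nabla S_0b^\delta\|_\infty\le C(\eps+\|\nabla b^\flat\|_\infty)$. By Lemma \ref{smooth}(i) and Gronwall's inequality, $u^\delta$ is bounded in $L^\infty(I;L^p)$. Hence a subsequence converges weakly in $L^q(I;\HH^{\alpha,p})$ and weakly$^*$ in $L^\infty(I;L^p\cap\dB)$. By the strong convergence of the terms in \eqref{divb}, the limit is a solution, and it inherits \eqref{est}.

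\emph{Uniqueness.} By mollification and density, the bounds for $r_n$ in Lemma \ref{comm} remain valid for $b^\sharp(t)$, $b^\flat(t)$ and $v\in\HH^{\alpha,p}$. For $v\in C_0^\infty$, $r_n(b^\sharp(t),v)\to0$ in $L^p$ as $n\to\infty$. Also, $r_n(b^\flat(t),v)\to0$ in $L^p$ while staying bounded in $\W^{1,p}$, so it tends to $0$ in $\dB$. By density, both limits hold for all $v\in\HH^{\alpha,p}$.

Let $u$ be a solution with zero data. By dominated convergence,
$$
\|r_n(b^\sharp,u)\|_{q,p}+\int_I\|r_n(b^\flat,u)\|_{\dB}\dif t\to0.
$$
Now $S_nu\in C(\bar I;\W^{\infty,p})$ solves \eqref{eq} with the smooth drift $S_nb$, zero initial value and right hand side $r_n(b^\sharp,u)+r_n(b^\flat,u)$. The drift $S_nb$ satisfies {\bf(H$_b^{C\eps}$)} with $CM$ in place of $M$. For small $\eps$, Theorem \ref{main} gives $\|\La S_nu\|_{q,p}\to0$. Hence $u=0$.
\end{proof}

In the following cases no smallness is needed.

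\begin{corollary}\label{cor}
Let $\alpha\le1$ and assume {\bf(H$_A$)}. For all $p,q\in(1,\infty)$, problem \eqref{eq} is uniquely solvable and \eqref{MR} holds in each of the following cases.
\begin{enumerate}[(i)]
\item $b\in L^1(I;L^\infty)$ and $|b(t,x)-b(t,y)|\le\mu(t)|x-y|^{1-\alpha+\alpha/r}$, where $\mu\in L^r(I)$ and $1\le r<\infty$. The constant depends only on $d,\alpha,p,q,r$ and $\|\mu\|_r$.
\item $\alpha<1$, $b$ is bounded, and $|b(t,x)-b(t,y)|\le|x-y|^{1-\alpha}\omega(|x-y|)$ for $|x-y|\le1$, where $\omega$ is nondecreasing and $\int_0^1\omega(r)^2\dif r/r<\infty$. If $\dv b=0$, it suffices that $\omega(0+)=0$.
\item $\alpha=1$, $b$ satisfies the integrability condition in \eqref{loc}, and the mean oscillation of $b(t)$ over balls of radius $r$ tends to $0$ as $r\to0$, uniformly in $t$ and in the center.
\end{enumerate}
\end{corollary}
\begin{proof}
In each case we verify {\bf(H$_b^\eps$)} for any given $\eps>0$.

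(i) The case $r=1$ is immediate. For $r>1$, \eqref{besov} gives
$$
[b(t)-S_nb(t)]_\alpha\le C\mu(t)2^{-n\alpha/r},\qquad\|\nabla S_nb(t)\|_\infty\le C\mu(t)2^{n\alpha(1-1/r)}.
$$
Let $n(t)$ be the least integer for which the first bound is at most $\eps$, and put $b^\flat(t):=S_{n(t)}b(t)$. If $\mu(t)=0$, put $b^\flat(t):=b(t)$. Then $M\le C\eps^{1-r}\|\mu\|_r^r$.

(ii) For $j\ge0$,
$$
2^{j(1-\alpha)}\|\Delta_jb(t)\|_\infty\le C\sum_{l=0}^j2^{-l}\omega(2^{l-j})+C2^{-j\alpha}\|b\|_\infty.
$$
The right hand side is a sequence in $\ell^2$. By \eqref{besov}, $b^\flat:=S_nb$ works for large $n$. If only $\omega(0+)=0$, this sequence still tends to zero, and so does the H\"older seminorm of $b-S_nb$. This suffices when $\dv b=0$.

(iii) Take $b^\flat:=b*\rho_\delta$ with small $\delta$. Then $\nabla b^\flat$ is bounded, and $\sup_t\|b-b^\flat\|_{BMO}\to0$ as $\delta\to0$ by Sarason's lemma \cite{Sar}.
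\end{proof}

\section{Sharpness of the assumptions on the drift}

Let $I=(0,1)$ and $\sH_bu:=\p_tu+\La u+b\cdot\nabla u$. Let $\sD$ be the class of real, compactly supported functions $u$ on $[0,1]\times\R^d$ such that $u(0)=0$ and $\nabla^ku$ is Lipschitz in $(t,x)$ for every $k\ge0$. Fix $p,q\in(1,\infty)$. We call a bounded Borel field $b$ \emph{admissible} if, for some $C_b$,
$$
\|\La u\|_{q,p}\le C_b\|\sH_bu\|_{q,p},\qquad u\in\sD.
$$

\begin{theorem}\label{dini}
Let $\alpha\in(0,1)$. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $r^{-\eta}\omega(r)$ nonincreasing for some $\eta\in(0,\alpha)$. Then every bounded Borel field with
\begin{equation}\label{mod}
|b(t,x)-b(t,y)|\le|x-y|^{1-\alpha}\omega(|x-y|)
\end{equation}
is admissible if and only if $\int_0^1\omega(r)^2\dif r/r<\infty$.
\end{theorem}
\begin{proof}
Sufficiency follows from Corollary \ref{cor}(ii). Assume that the integral diverges. We construct a drift in the direction $e_1$ which depends only on $(t,x_1)$, and we identify it with its first component. The idea is that adding suitable oscillations to $b$ and $u$ reduces $\|\sH_bu\|_{q,p}$ by a fixed factor while hardly changing $u$.

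Let $\kappa:=\alpha\wedge(1-\alpha)$, and let $L$ be a large number with $L^\kappa\ge8$. For $k\ge0$ put
$$
N_k:=L^k,\qquad\eps_k:=c_0\,\omega(1/N_k),
$$
where $c_0>0$ is so small that $\eps_k\le1$. Then $\sum_k\eps_k^2=\infty$. The constants $C$ below do not depend on $L$.

{\bf (Step 1).} In Steps 1 and 2, $x$ is a real variable. Fix $b\in L^\infty(I;C_b^\infty(\R))$. Given $k_0$, choose $k_1$ with $1\le\sum_{k=k_0}^{k_1}\eps_k^2\le2$. In Steps 1--3, the indices $k$ and $i$ run over $[k_0,k_1]$, and $o(1)$ refers to $k_0\to\infty$, uniformly in $t$.

We define $\phi_k$ and $b_k$ inductively. Put $b^{<k}:=b+\sum_{i<k}b_i$. On each time interval $[nN_k^{-\alpha},(n+1)N_k^{-\alpha})$, let $\phi_k$ solve
$$
\p_t\phi_k+b^{<k}\p_x\phi_k=0,\qquad\phi_k(nN_k^{-\alpha},x)=x.
$$
With $\tau_k(t):=\sin^2(\pi N_k^\alpha t)$, set
$$
b_k:=\eps_kN_k^{\alpha-1}\sin(N_k\phi_k),\qquad U_k:=\eps_kN_k^{-\alpha}\tau_k\cos(N_k\phi_k).
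$$
Let $b^+:=\sum_kb_k$ and $U:=\sum_kU_k$. Then $b^+\in L^\infty(I;C_b^\infty)$ and $\|b^+\|_\infty+\|U\|_\infty=o(1)$. Since $\tau_k$ vanishes at the times where $\phi_k$ is restarted, $U$ and its $x$-derivatives are Lipschitz in $t$.

Put $\delta_k:=N_k^{-\alpha}(\|\p_xb\|_\infty+\sum_{i<k}\eps_iN_i^\alpha)$. For large $k_0$ we have $\delta_k\le\frac13$. If $0<\p_x\phi_i\le2$ for all $i<k$, then $\|\p_xb^{<k}\|_\infty\le2\delta_kN_k^\alpha$, and so $|\log\p_x\phi_k|\le2\delta_k$. By induction and Young's inequality,
\begin{equation}\label{phase}
0<\p_x\phi_k\le2,\qquad|\p_x\phi_k-1|\le4\delta_k,\qquad\sum_k\eps_k\delta_k\le CL^{-\alpha}+o(1).
\end{equation}

{\bf (Step 2).} We examine $G:=\p_tU+(b+b^+)\p_xU+\La U$. By the choice of the phases,
\begin{align*}
(\p_t+b^{<k}\p_x)U_k&=\eps_kN_k^{-\alpha}\tau_k'\cos(N_k\phi_k),\\
b_k\p_xU_k&=-\tfrac12\eps_k^2\tau_k\,\p_x\phi_k\,\big(1-\cos(2N_k\phi_k)\big).
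\end{align*}
Let $P_k:=S_j$, where $2^j\le N_k<2^{j+1}$, and define
$$
c_k:=(1-P_k)\cos(N_k\phi_k)+P_k\p_x\big(N_k^{-1}\sin(N_k\phi_k)\big).
$$
By \eqref{phase}, $|c_k-\cos(N_k\phi_k)|\le C\delta_k$. Therefore $G=-\frac12h+G_1+G_2$, where
\begin{gather*}
h(t):=\sum_k\eps_k^2\tau_k(t)\in[0,2],\\
G_1:=\sum_k\big(\La U_k+\eps_kN_k^{-\alpha}\tau_k'c_k\big)+\tfrac12\sum_k\eps_k^2\tau_k\,\p_x\phi_k\cos(2N_k\phi_k),\\
|G_2|\le C\sum_k\eps_k\delta_k+\sum_{i>k}|b_i\p_xU_k|\le CL^{-\kappa}+o(1).
\end{gather*}
In the last line we used $|b_i\p_xU_k|\le2\eps_i\eps_kL^{-(1-\alpha)(i-k)}$.

From $\|U_k\|_\infty\le\eps_kN_k^{-\alpha}$, $\|\p_xU_k\|_\infty\le2\eps_kN_k^{1-\alpha}$ and the definition of $c_k$, we get
$$
\|\Delta_j\La U_k\|_\infty+\eps_k\|\Delta_jc_k\|_\infty\le C\eps_k\min(2^j/N_k,\,N_k/2^j)^\kappa.
$$
By Schur's test, the first sum in $G_1$ is bounded in $\dot B^0_{\infty,2}$ by $C$. The second sum is bounded by $2$. Hence $\|G_1(t)\|_{BMO}\le C$. Also, integration by parts shows that $\int G_1(t)\zeta\,\dif x=o(1)$ for every $\zeta\in C_0^\infty(\R)$.

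By the John--Nirenberg inequality, it follows that $\fint_J|G_1(t)|^p\le C+o(1)$ for each fixed interval $J$. Consequently, for every continuous, compactly supported $W\ge0$ on $[0,1]\times\R$,
\begin{equation}\label{weak}
\int WG_1\,\dif x=o(1),\qquad\int W|G_1|^p\,\dif x\le C\int W\dif x+o(1).
\end{equation}
The constant $C$ does not depend on $W$ or $b$.

{\bf (Step 3).} Let $u\in\sD$ and $f:=\sH_bu\ne0$. Take a real $F\in C_0^\infty(I\times\R^d)$ and $\theta\in(0,1)$, and put $u^+:=\theta FU\in\sD$. Since $\alpha<1$, the integral formula for $\La$ gives
$$
\|\La(FU)-F\La U\|_p\le C\|U\|_\infty\int\frac{\|F(\cdot+y)-F\|_p}{|y|^{d+\alpha}}\dif y=o(1).
$$
Also $b^+\cdot\nabla u$ and $U(\p_tF+(b+b^+)\cdot\nabla F)$ are $o(1)$ in $L^q(L^p)$. Therefore, in this norm,
$$
\sH_{b+b^+}(u+u^+)=(f-F)+F(1+\theta G)+o(1).
$$
With $r:=p\wedge2$, we have $|1+\theta y|^p\le1+p\theta y+C\theta^r(1+|y|^p)$ for real $y$. Apply \eqref{weak} with $W=\int|F|^p\dif x_2\cdots\dif x_d$. This gives
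$$
\|F(1+\theta G)(t)\|_p^p\le\|F(t)\|_p^p\Big(1-\frac p2\theta h(t)+C\theta L^{-\kappa}+C\theta^r\Big)+o(1).
$$
We raise this to the power $q/p$, for small $\theta$, and integrate in $t$. By the Riemann--Lebesgue lemma, $\int_I\|F\|_p^q\,h\,\dif t\ge\frac12\|F\|_{q,p}^q-o(1)$. Thus
$$
\|F(1+\theta G)\|_{q,p}^q\le\Big(1-\frac q4\theta+C\theta L^{-\kappa}+C\theta^r\Big)\|F\|_{q,p}^q+o(1).
$$
Fix $L$ large and $\theta$ small, depending only on $\alpha,p,q$, so that the bracket is at most $1-\theta/8$. Then choose $F$ close to $f$. We obtain $\varrho=\varrho(\alpha,p,q)<1$ such that, for all large $k_0$,
\begin{equation}\label{gain}
\|\sH_{b+b^+}(u+u^+)\|_{q,p}\le\varrho\|\sH_bu\|_{q,p},\qquad\|u^+\|_\infty=o(1).
\end{equation}

{\bf (Step 4).} Start with $b^{(0)}=0$, a function $u^{(0)}\in\sD$, and $\zeta\in C_0^\infty(I\times\R^d)$ such that $\iint u^{(0)}\La\zeta=2$. Apply \eqref{gain} repeatedly, with disjoint increasing blocks $[k_0,k_1]$, to obtain $b^{(n)}$ and $u^{(n)}$. Since $\La\zeta\in L^1$ and $|b_k|\le N_k^{\alpha-1}$, each block can be taken so far out that the uniform limit $b:=\lim b^{(n)}$ satisfies
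$$
\iint u^{(n)}\La\zeta\ge1,\qquad\|b-b^{(n)}\|_\infty\|\nabla u^{(n)}\|_{q,p}\le\varrho^n.
$$
In particular $u^{(n)}\ne0$, so $\sH_{b^{(n)}}u^{(n)}\ne0$ by Lemma \ref{smooth}, and the iteration does not stop. Now $\|\sH_bu^{(n)}\|_{q,p}\to0$, whereas $\|\La u^{(n)}\|_{q,p}\ge1/\|\zeta\|_{q',p'}$. So $b$ is not admissible.

It remains to check \eqref{mod}. Let $s=|x-y|$. By the assumptions on $\omega$, we have $\eps_k\le c_0\omega(s)\max(1,(N_ks)^{-\eta})$. By \eqref{phase},
\begin{align*}
|b(t,x)-b(t,y)|&\le2\sum_{k\ge0}\eps_kN_k^{\alpha-1}\min(1,N_ks)\\
&\le2c_0s^{1-\alpha}\omega(s)\sum_{k\ge0}\min\big((N_ks)^{\alpha-1},(N_ks)^{\alpha-\eta}\big).
\end{align*}
The last sum is bounded uniformly in $s$. So \eqref{mod} holds if $c_0$ was chosen small enough.
\end{proof}

For example, if $\omega(r)=|\log r|^{-\gamma}$ near $0$, the condition is $\gamma>\frac12$. For divergence free drifts, any $\gamma>0$ suffices by Corollary \ref{cor}(ii).

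Finally we show that $\eps$ in {\bf(H$^\eps_b$)} cannot be arbitrary. We use a Hardy type drift, as studied in \cite{KMS}.

\begin{theorem}\label{large}
Let $\alpha\in(0,1]$ and $p,q\in(1,\infty)$. There is $\mu>0$ such that the bounded field $b(x):=\mu x|x|^{-\alpha}\chi(x)$ satisfies $[b]_\alpha<\infty$ and is not admissible.
\end{theorem}
\begin{proof}
For $\alpha=1$, $[b]_1<\infty$ because $b$ is bounded. For $\alpha<1$, $b$ is $(1-\alpha)$-H\"older continuous and $\dv b\in L^1\cap L^{d/\alpha,\infty}$. Hence $\Lambda^{-\alpha}\dv b\in BMO$ by \cite{Ad}.

For $-d<\re z<\alpha$ and $x\ne0$ we have the classical formula
$$
\La|x|^z=z\,m(z)|x|^{z-\alpha},\qquad m(z):=-2^{\alpha-1}\frac{\Gamma(\frac{d+z}2)\Gamma(\frac{\alpha-z}2)}{\Gamma(1-\frac z2)\Gamma(\frac{d+z-\alpha}2)}.
$$
The function $m$ is holomorphic in this strip, with polynomial growth in closed substrips. Put $z_0:=\alpha-d/p\in(\alpha-d,\alpha)$ and $\mu:=-m(z_0)>0$. Fix a real nonzero $\zeta\in C_0^\infty((-2,-1))$. For $L\ge1$, let
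$$
v_L(x):=-\int_{\log|x|}^\infty e^{z_0y}\zeta(y/L)\dif y.
$$
Then $v_L$ is smooth and supported in $\{|x|\le e^{-L}\}$, and
$$
b\cdot\nabla v_L=\mu|x|^{-d/p}\zeta(\log|x|/L).
$$
Let $Y(z):=\int\zeta(y/L)e^{(z_0-z)y}\dif y$. This function is entire and rapidly decreasing in vertical strips. By Mellin inversion,
$$
v_L(x)=\frac1{2\pi\ii}\int_{\re z=-d/2}Y(z)z^{-1}|x|^z\dif z.
$$
Applying $\La$ and moving the contour to $\re z=z_0$, we obtain
$$
\La v_L=|x|^{-d/p}\zeta_L(\log|x|/L),\qquad\hat\zeta_L(\tau):=m(z_0+\ii\tau/L)\hat\zeta(\tau).
$$
As $L\to\infty$, $\zeta_L\to-\mu\zeta$ in the Schwartz class. In polar coordinates it follows that
$$
\|\La v_L\|_p\simeq L^{1/p},\qquad\|\La v_L+b\cdot\nabla v_L\|_p=o(L^{1/p}).
$$
By Hardy's inequality, $\|v_L\|_p\le\frac pd\|x\cdot\nabla v_L\|_p\le C_\zeta e^{-\alpha L}L^{1/p}$. Hence $u:=tv_L\in\sD$ satisfies $\|\sH_bu\|_{q,p}=o(\|\La u\|_{q,p})$ as $L\to\infty$.
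\end{proof}

In particular, for $\alpha=1$ the continuity of the drift assumed in \cite[Section 5]{Zh} can be relaxed to $VMO$, but not to mere boundedness, whatever $p$ and $q$ are.

\end{document}
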